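\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\op{_{\rm op}}
\def\tr{_{\rm tr}}

\begin{document}
\centerline{\bf The quantum Lyapunov exponent of nonlinear systems.}

\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}.
Kondratieva and Osborn identified the quantum Lyapunov exponent of Man'ko and
Vilela Mendes with the growth rate of the gradient of the quantum trajectory,
the Weyl symbol of the Heisenberg coordinates.

We compute this exponent for quadratic Hamiltonians with an analytic
perturbation of any size, either periodic or localized in phase space. Suppose
that the quadratic part is unstable and, in the periodic case, ergodic on the
torus. Then for every $\hbar>0$ and almost every initial point the defining
limit exists and equals the exponent of the quadratic part. If the quadratic
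part has exponent zero, there is no exponential growth at any point.

Hence the quantum exponent need not tend to the classical one as $\hbar\to0$. It
can be positive inside a classically stable well, and for Anosov maps of the
two-torus it equals the topological entropy. For rational $\hbar/2\pi$ we also
show that a nonlinear quantum cat map has no contracting direction at almost
any point.

\bigskip
{\bf 1. Introduction.}\bigskip

A classical orbit is chaotic when its neighbours leave it at an exponential
rate. For a Hamiltonian system with phase space points $x=(q,p)\in\R^{2n}$ and
trajectories $x(t,x_0)$, the rate in the direction $v$ and the maximal rate are
\begin{equation}
\label{cl}
\lambda_v(x_0)=\lim_{t\to\infty}\frac1t\ln|\partial_v x(t,x_0)|\,,\qquad
\lambda(x_0)=\lim_{t\to\infty}\frac1t\ln|\nabla x(t,x_0)|\,.
\end{equation}
Here $\partial_v=v\cdot\nabla$ acts on the initial point, and $|\cdot|$ is the
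Euclidean norm of a vector or the induced norm of a matrix.

A quantum counterpart was proposed in \cite{Mendes,MM}, where the mean position
and momentum are followed from a singular initial density. Kondratieva and
Osborn \cite{KO} showed that this density is a derivative of the
Weyl--Stratonovich quantizer, which brings the definition into the form
(\ref{cl}). Let $U(t)$ be the propagator on $L^2(\R^n)$, and let $X(x,t)$ be the
{\it quantum trajectory} \cite{OM}, the Weyl symbol of $U(t)^+\hat x\,U(t)$.
The exponent of \cite{KO} and its maximal version are
\begin{equation}
\label{qu}
\Lambda_v(x_0;\hbar)=\lim_{t\to\infty}\frac1t\ln|\partial_v X(x_0,t)|\,,\qquad
\Lambda(x_0;\hbar)=\lim_{t\to\infty}\frac1t\ln|\nabla X(x_0,t)|\,.
\end{equation}
From this form and Egorov's theorem it is concluded in \cite{KO} that the
definition obeys the correspondence principle. That argument lets $\hbar\to0$
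inside the limit in $t$. It does not tell whether the limits (\ref{qu}) exist,
what they are, or whether they approach (\ref{cl}).

As far as we know, positive values of (\ref{qu}) have been obtained only for
quadratic Hamiltonians \cite{Mendes,MM,MM2}, whose quantum trajectories are
classical. The examples worked out for the related operator norm exponent
\cite{JSGW,SJW} are also quadratic. For nonlinear systems, Man'ko and Vilela
Mendes found that quantum terms damp the growth in the standard map \cite{MM},
and that resonant kicks give at most linear growth \cite{MM2}. The exact
trajectories of the Kerr oscillator become singular at finite times \cite{Kerr},
so some restriction on the Hamiltonian is needed. Recent work treats the
semiclassical regime, by Moyal expansions \cite{HCUR} or by optimal transport
\cite{CH}. The exponents of Cotler and Hern\'andez \cite{CH} take $\hbar\to0$
before $t\to\infty$, and their main one recovers the classical global expansion
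rate. The two limits have long been expected not to commute \cite{CC}. What has
been missing is the value in the order (\ref{qu}).

In this paper we find that value for Hamiltonians
\begin{equation}
\label{ham}
H(x,t)=\tfrac12\,x\cdot S(t)\,x+V(x,t)\,.
\end{equation}
The real symmetric matrix $S$ and the real function $V$ are piecewise continuous
in $t$ with period $1$. The function $V$ and each of its $x$-derivatives are
bounded. Let $M_t$ be the linear flow of the quadratic part, put $M=M_1$, and let
$r\ge1$ be the spectral radius of $M$. Put $V_t(x)=V(M_tx,t)$. We single out two
classes, and in neither is $V$ assumed small.

\smallskip\noindent
{\bf (P)} {\it Periodic.} The matrix $M$ has integer entries. The functions
$V_t$, $0\le t<1$, have period $2\pi$ in each coordinate, and are holomorphic and
uniformly bounded in a strip $|{\rm Im}\,x|<\delta$. In this class $t\to\infty$
through the integers.

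\smallskip\noindent
{\bf (L)} {\it Localized.} The Hamiltonian does not depend on $t$. The function
$V$ is holomorphic in a strip $|{\rm Im}\,x|<\delta$, and
$|V(x)|\le Ce^{-\delta|x|}$ there.

\smallskip
Kicked systems are covered by letting the two parts of $H$ act during alternate
half periods. Thus (P) contains the standard map and the analytically kicked cat
maps, quantized on the plane with no arithmetic condition on $\hbar$.

\medskip\noindent
{\bf Theorem 1.} {\it Fix $\hbar>0$. The quantum trajectory of (\ref{ham}) is a
smooth function of $x$ for every $t\ge0$.

{\rm(a)} If $r=1$, there are constants $C,N$ such that
$|\nabla X(x_0,t)|\le C(1+t)^N$ for all $x_0$ and all $t\ge0$.

{\rm(b)} Suppose that {\rm(L)} holds and $r>1$, or that {\rm(P)} holds and no
eigenvalue of $M$ is a root of unity. Then for almost every $x_0$ there is $c>0$
such that, for all large $t$,
\begin{equation}
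\label{main}
c\,r^t\le|\nabla X(x_0,t)|\le c^{-1}\,t^{4n+1}\,r^t\,.
\end{equation}
In particular
$$
\Lambda(x_0;\hbar)=\ln r\,.
$$
At each such point $\Lambda_v(x_0;\hbar)=\ln r$ for almost every direction $v$,
the limit being taken through the integers.}

\medskip
The two parts exhaust the class (L), and also the class (P) when $n=1$. Both are
false for classical trajectories (Section 5). The second result shows that the
classical pairing of expansion with contraction is lost as well.

\medskip\noindent
{\bf Theorem 2.} {\it Let $n=1$, let {\rm(P)} hold with $r>1$, and let
$\hbar/2\pi$ be rational. Suppose that $X(\cdot,1)$ is not affine. Then for
almost every $x_0$, and for all $v\neq0$ simultaneously,
$$
\limsup_{t\to\infty}\frac1t\ln|\partial_vX(x_0,t)|=\ln r\,,\qquad
\limsup_{t\to\infty}\frac1t\ln|\det\nabla X(x_0,t)|=2\ln r\,.
$$}

The upper bounds rest on a Duhamel estimate for commutators. This is a standard
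device, and Theorem 1(a) is a symbol version of the polynomial bounds known for
Sobolev norms \cite{MR} and out-of-time-order correlators \cite{KGP}. The main
point is the pointwise lower bound. We construct an operator which the evolution
multiplies by a constant, in imitation of Franks' classical semiconjugacy
\cite{Franks}. Unlike its classical model, its symbol is always differentiable
along the stable directions of $M$. We show that this derivative vanishes either
identically or almost nowhere.

\bigskip
{\bf 2. Quantum phase space. Norms of symbols.}\bigskip

We write $\hat a$ for the operator with Weyl symbol $a$, and $a*b$ for the symbol
of $\hat a\hat b$. With $J=\left[\begin{smallmatrix}0&I\\-I&0
\end{smallmatrix}\right]$,
\begin{equation}
\label{star}
(a*b)(x)=(\pi\hbar)^{-2n}\iint a(x+y)\,b(x+z)\,e^{2iy\cdot Jz/\hbar}\,dy\,dz\,,
\end{equation}
and in particular
\begin{equation}
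\label{exp}
e^{ik\cdot x}*e^{il\cdot x}=e^{-i\hbar\,k\cdot Jl/2}\,e^{i(k+l)\cdot x}\,.
\end{equation}
Let $\|a\|\op$ and $\|a\|\tr$ be the operator norm and the trace norm of
$\hat a$. {\it Periodic} will mean defined on $\T=\R^{2n}/2\pi\Z^{2n}$, and
$\|a\|_2$ is the $L^2$ norm for the normalized measure on $\T$. Norms of vector
and matrix symbols are summed over the entries. Constants $C$ may depend on $H$
and $\hbar$, but never on time. We use the following properties.

\bigskip\noindent
1. Translations and linear symplectic maps act on symbols by unitary conjugation
of the operators. They respect $*$ and preserve $\|\cdot\|\op$ and
$\|\cdot\|\tr$. Infinitesimally, $[\hat x,\hat a]$ has the symbol
$i\hbar J\nabla a$.

\smallskip\noindent
2. There is $k_0$, depending only on $n$, such that
$$
\|a\|\op\le C\max_{|\gamma|\le k_0}\sup|\partial^\gamma a|\,,\qquad
\sup|a|\le C\max_{|\gamma|\le k_0}\|\partial^\gamma a\|\op\,.
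$$
The second inequality holds for any tempered distribution for which its right
side is finite.

\smallskip\noindent
3. If $\|a\|\tr<\infty$, then $a$ is continuous and square integrable on
$\R^{2n}$, and $\sup|a|\le2^n\|a\|\tr$. Schwartz symbols have finite trace norm.

\smallskip\noindent
4. For smooth periodic symbols, $\|a*b\|_2$ and $\|b*a\|_2$ are at most
$\|a\|\op\|b\|_2$. In particular $\|a\|_2\le\|a\|\op$, and conjugation by a
unitary with a smooth periodic symbol preserves $\|\cdot\|_2$.

\smallskip\noindent
5. If $\hbar/2\pi$ is rational, then $\sup|a|\le C\|a\|\op$ for smooth periodic
$a$.
\bigskip

Property 1 is the covariance of the Weyl calculus. Property 2 is the
Calder\'on--Vaillancourt theorem and its converse \cite[Theorems 4.23 and
8.1]{Zw}. The bound in Property 3 comes from the quantizer formula
$a(x)=2^n\,{\rm Tr}\,\Delta(x)\hat a$, in which $\Delta(x)$ is unitary \cite{KO}.

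Properties 4 and 5 are standard facts about the noncommutative torus, and their
proofs are short. Let $\tau(a)$ be the mean of $a$ over $\T$. The operator
$\tau(a)I$ is an average of unitary conjugates of $\hat a$, so $\tau(a)\ge0$
whenever $\hat a\ge0$. By (\ref{exp}), $\tau(\bar b*b)=\|b\|_2^2$. Applying $\tau$
to $\hat b^+\hat a^+\hat a\hat b\le\|a\|\op^2\,\hat b^+\hat b$ gives the bound for
$a*b$. Complex conjugation gives the one for $b*a$.

Now let $N\hbar/2\pi$ be an integer for some integer $N\ge1$. Write
$a=\sum_l e^{il\cdot x}b_l$, where $l$ runs over the residues of $\Z^{2n}$ modulo
$2N$ and $b_l$ has frequencies in $2N\Z^{2n}$. By (\ref{exp}), the $*$-product of
$b_l$ with a periodic symbol is the pointwise product. Property 4 therefore gives
$\sup|b_l|\le\|b_l\|\op=\|e^{il\cdot x}b_l\|\op$. The symbol $e^{il\cdot x}b_l$ is
an average of translates of $a$ with weights of modulus one, so its norm is at
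most $\|a\|\op$. Summing over $l$ proves Property 5.

\bigskip
{\bf 3. Quantum trajectories and their derivatives.}\bigskip

Factor the propagator as $U(t)=\hat M_t\hat u_t$. Here $\hat M_t$ is the
propagator of the quadratic part, so that $\hat M_t^+\hat a\hat M_t$ has the symbol
$a\circ M_t$, and
$$
i\hbar\,\partial_t\hat u_t=\hat V_t\,\hat u_t\,,\qquad \hat u_0=I\,.
$$
The generator is bounded and self-adjoint, so $\hat u_t$ is a unitary operator
given by its Dyson series. Time integrals of operators are taken in the strong
sense.

Let $j$ be the integer part of $s\ge0$. Then $M_s=M_{s-j}M^j$ and
$V_s=V_{s-j}\circ M^j$. By Properties 1 and 2,
\begin{equation}
\label{dV}
\|\partial_{w_1}\cdots\partial_{w_k}V_s\|\op\le C_k\,|M^jw_1|\cdots|M^jw_k|\,.
\end{equation}
The translate $u_t(\cdot+z)$ is the symbol of the propagator generated by
$V_s(\cdot+z)$, and this propagator is smooth in $z$ in operator norm. So $u_t$
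is smooth with bounded derivatives, by Property 2, and it is periodic in the
class (P). Duhamel's formula gives
\begin{equation}
\label{du}
\partial_wu_t=\frac1{i\hbar}\int_0^t u_t*\bar u_s*\partial_wV_s*u_s\,ds\,.
\end{equation}
Introduce the norm
$$
\sigma_t(w)=\sum_{0\le j\le t}|M^jw|\,,\qquad w\in\C^{2n}\,.
$$
Differentiate (\ref{du}) by the Leibniz rule, and use (\ref{dV}) and
$\|u_s\|\op=1$. Induction on $k$ gives
\begin{equation}
\label{dku}
\|\partial_{w_1}\cdots\partial_{w_k}u_t\|\op\le
C_k\,\sigma_t(w_1)\cdots\sigma_t(w_k)\,.
\end{equation}

By Property 1 the operator $\hat u_t^+\hat x\,\hat u_t$ has the symbol
$x+i\hbar\,\bar u_t*J\nabla u_t$, and $X(\cdot,t)$ is $M_t$ times this symbol.
Inserting (\ref{du}) we obtain
\begin{equation}
\label{traj}
X(x,t)=M_tx+\int_0^tM_tM_s^{-1}F_s(x)\,ds\,,\qquad F_s=\bar u_s*g_s*u_s\,,
\end{equation}
where $g_s(x)=M_sJ\nabla V_s(x)=(J\nabla V)(M_sx,s)$. Thus $X$ is smooth in $x$.
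The operator $\hat F_s$ is the force $J\nabla V(\cdot,s)$ in the Heisenberg
picture.

Since $g_s=g_{s-j}\circ M^j$, the symbol $g_s$ also satisfies (\ref{dV}). In the
class (L) it does so in trace norm, because $V$ is a Schwartz function. With
(\ref{dku}) this yields the basic estimate
\begin{equation}
\label{dF}
\|\partial_{w_1}\cdots\partial_{w_k}F_s\|\le
C_k\,\sigma_s(w_1)\cdots\sigma_s(w_k)\,,\qquad k\ge0\,,
\end{equation}
in operator norm always, and in trace norm in the class (L). Only the linear flow
appears on its right side.

In the class (P) we need the dependence on $k$. Let $z$ be complex, with
$\sigma_t(z)<\delta/2$. For $s\le t$ the operator with symbol $V_s(\cdot+z)$ is
holomorphic in $z$, and it differs from the self-adjoint operator $\hat V_s$ by
at most $C|M^jz|$ in norm. The propagator $\hat u_t(z)$ which it generates is
therefore holomorphic, and both it and its inverse have norm at most
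$\exp(C\sigma_t(z)/\hbar)$. Conjugating the operator with symbol $g_t(\cdot+z)$ by
$\hat u_t(z)$ continues $F_t(\cdot+z)$ holomorphically to the ball
$\sigma_t(z)<\delta/2$. Its operator norm there is bounded independently of $t$.
Cauchy's inequalities give
\begin{equation}
\label{anF}
\|\partial_w^k\partial_vF_t\|\op\le C^{k+1}\,k!\;\sigma_t(w)^k\,\sigma_t(v)\,.
\end{equation}

The upper bounds of Theorem 1 now follow. The Jordan form of $M$ shows that, for
$0\le s\le t$,
\begin{equation}
\label{jordan}
|M_tM_s^{-1}|\le C(1+t)^{2n-1}r^{t-s}\,,\qquad
\sigma_s(w)\le C(1+s)^{2n}r^s|w|\,.
\end{equation}
If $r=1$, then (\ref{dF}) and Property 2 bound $\sup|\nabla F_s|$ by a polynomial
in $s$. Inserting this in (\ref{traj}) proves part (a).

In the classes (P) and (L) put
$$
\Theta(x)=\int_0^\infty(1+s)^{-2n-2}\,r^{-s}\,|\nabla F_s(x)|\,ds\,.
$$
By (\ref{dF}) and (\ref{jordan}), this function is bounded in the class (L)
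(Property 3) and belongs to $L^2(\T)$ in the class (P) (Property 4). From
(\ref{traj}),
\begin{equation}
\label{upper}
|\nabla X(x,t)|\le C\,(1+t)^{4n+1}\,r^t\,\bigl(1+\Theta(x)\bigr)\,.
\end{equation}
This is the right inequality in (\ref{main}). It holds everywhere in the class (L)
and almost everywhere in the class (P).

\bigskip
{\bf 4. The expanding coordinate. Lower bound.}\bigskip

Assume the hypotheses of Theorem 1(b). In this section $t$ is an integer in the
class (P) and a real number in the class (L). Let $E^s$ be the stable subspace of
$M$, the set of real $w$ with $M^jw\to0$. We first choose a complex row vector
$\ell\ne0$ and a vector $w\neq0$ such that
\begin{equation}
\label{lw}
\ell M_t=\mu^t\ell\,,\qquad|\mu|=r>1\,,\qquad\sup_s\sigma_s(w)<\infty\,,
\qquad\ell w=0\,.
\end{equation}

In the class (P), no nonzero $k\in\Z^{2n}$ is orthogonal to $E^s$. Indeed, such a
$k$ would lie in the sum of the generalized eigenspaces of $M^T$ for eigenvalues
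of modulus at least $1$. Its minimal polynomial under $M^T$ is a monic integer
factor of the characteristic polynomial, so it has constant term $\pm1$. All its
roots would then have modulus $1$, and by Kronecker's theorem they would be roots
of unity. This is excluded.

It follows that $E^s\ne0$, and so $r>1$. Avoiding countably many proper subspaces,
we can pick $w\in E^s$ with $k\cdot w\ne0$ for all nonzero integer $k$. The flow
$x\mapsto x+yw$, $y\in\R$, is then ergodic on $\T$. Let $\ell$ be a left
eigenvector of $M$ for an eigenvalue $\mu$ of modulus $r$. Since
$\mu^j\ell w=\ell M^jw\to0$, we have $\ell w=0$.

In the class (L), $M_t=e^{tJS}$. Take $\ell JS=\nu\ell$ with
${\rm Re}\,\nu=\ln r$, and read $\mu^t$ as $e^{\nu t}$. The complex vector
$w=J\ell^T$ satisfies $JSw=-\nu w$ and $\ell w=0$, so (\ref{lw}) holds again.

In both classes $|\ell M_s^{-1}|\le Cr^{-s}$ for all real $s\ge0$. By (\ref{traj}),
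\begin{equation}
\label{Bt}
\mu^{-t}\,\ell X(x,t)=\ell x+B_t(x)\,,\qquad
B_t=\int_0^t\ell M_s^{-1}F_s\,ds\,.
\end{equation}
By (\ref{dF}) and (\ref{lw}), the limits
$$
B=\lim_{t\to\infty}B_t\,,\qquad G=\partial_wB=\lim_{t\to\infty}\partial_wB_t
$$
exist in operator norm. In the class (L) they exist in trace norm, hence
uniformly in $x$. In the class (P) they exist in $L^2(\T)$ and almost everywhere,
because $\int_0^\infty r^{-s}(|F_s|+|\partial_wF_s|)\,ds$ belongs to $L^2(\T)$.

Since $\hat F_{s+t}=U(t)^+\hat F_sU(t)$ and
$\ell M_{s+t}^{-1}=\mu^{-t}\ell M_s^{-1}$, the tail of the integral is
\begin{equation}
\label{tail}
\hat B-\hat B_t=\mu^{-t}\,U(t)^+\hat B\,U(t)\,.
\end{equation}
So the {\it expanding coordinate} $\hat Y=\ell\hat x+\hat B$ satisfies
$U(t)^+\hat YU(t)=\mu^t\hat Y$. This is a relation of the Anosov type of
\cite{ENST,SJW}, here with a generator that need not be linear in $\hat x$.

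The lower bound depends on the following alternative.

\medskip\noindent
{\bf Lemma.} {\it Either $G\ne0$ almost everywhere, or $B$ is constant.}

\medskip
Both cases of the proof use one elementary fact. If a function is absolutely
continuous along almost every orbit of a volume-preserving flow, then its
derivative along the flow vanishes almost everywhere on its zero set. Indeed, on
each orbit the zeros with nonzero derivative are isolated, hence countable, and
Fubini's theorem applies. Let $Z=\{G=0\}$.

\smallskip
{\it Proof in the class} (P). By (\ref{anF}), (\ref{lw}) and Property 4,
$\|\partial_w^kG\|_2\le C^{k+1}k!$ for all $k$. Hence, for real $y$ with
$|y|<1/C$,
$$
G(\cdot+yw)=\sum_{k\ge0}\frac{y^k}{k!}\,\partial_w^kG\qquad\mbox{in }L^2(\T)\,.
$$
Apply the fact above to $G,\partial_wG,\partial_w^2G,\dots$ in turn. It shows that
every $\partial_w^kG$ vanishes almost everywhere on $Z$, and therefore so does
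$G(\cdot+yw)$. Thus $Z$ is invariant, up to null sets, under the ergodic flow
along $w$. It has measure zero or full measure. In the second case
$\partial_wB=0$. As $k\cdot w\ne0$ for $k\ne0$, all Fourier coefficients of $B$
except the constant one vanish.

\smallskip
{\it Proof in the class} (L). The Heisenberg equation for the force reads
$$
\partial_sF_s=(JSx)\cdot\nabla F_s+\frac i\hbar\,(V*F_s-F_s*V)\,,\qquad
F_0=J\nabla V\,.
$$
Multiply by $e^{-\nu s}\ell$ and integrate over $s>0$. In the sense of
distributions,
\begin{equation}
\label{transp}
(JSx)\cdot\nabla B=\nu B+R\,,\qquad
R=-\ell J\nabla V-\frac i\hbar\,(V*B-B*V)\,.
\end{equation}
The function $R$ is real analytic, whatever the smoothness of $B$. To see this,
write (\ref{star}) as
$$
(V*B)(x)=(\pi\hbar)^{-2n}\int\widetilde V(z-x)\,e^{-2ix\cdot Jz/\hbar}B(z)\,dz\,,
$$
where $\widetilde V(\xi)=\int V(y)\,e^{2iy\cdot J\xi/\hbar}\,dy$. By (L) and a
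shift of contour, $\widetilde V$ is holomorphic and exponentially decreasing in a
strip. Since $B$ is bounded, the integral for $V*B$ converges locally uniformly
for $x$ in a thinner strip. The term $B*V$ is the complex conjugate of
$V*\bar B$, so it is real analytic too.

Apply $\partial_w$ to (\ref{transp}) and use $JSw=-\nu w$. This gives
$(JSx)\cdot\nabla G=2\nu G+\partial_wR$. The right side is continuous, so the
equation can be integrated along the linear flow, and for every $x$
\begin{equation}
\label{ode}
\frac d{dt}\,G(M_tx)=2\nu\,G(M_tx)+(\partial_wR)(M_tx)\,.
\end{equation}
Suppose that $Z$ has positive measure. By the fact above, $\partial_wR=0$ almost
everywhere on $Z$. Being real analytic, $\partial_wR$ vanishes identically. Then
$G(M_tx)=e^{2\nu t}G(x)$, and since $G$ is bounded, $G=0$. So the Fourier
transform of $B\in L^2(\R^{2n})$ is supported in the null set $\{k\cdot w=0\}$,
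and $B=0$. The Lemma is proved.

\medskip
We can now finish the proof of Theorem 1. If $B$ is constant, then so is $B_t$, by
(\ref{tail}). Then (\ref{Bt}) gives $\ell\,\nabla X(x,t)=\mu^t\ell$ at every
point. Otherwise (\ref{Bt}), the relation $\ell w=0$ and the Lemma give
\begin{equation}
\label{limit}
\lim_{t\to\infty}\mu^{-t}\,\ell\,\partial_wX(x,t)=G(x)\ne0\qquad
\mbox{for almost every }x\,.
\end{equation}
In both cases the left inequality in (\ref{main}) follows.

Fix a point where (\ref{main}) holds, and let $e_t$ be a unit vector on which
$\nabla X(x_0,t)$ attains its norm. Then
$|\partial_vX|\ge|v\cdot e_t|\,|\nabla X|$. The unit vectors $v$ with
$|v\cdot e_t|<t^{-2}$ form a set of measure at most $Ct^{-2}$. By the
Borel--Cantelli lemma, almost every $v$ lies in only finitely many of these sets
as $t$ runs through the integers. For such $v$ we get $\Lambda_v=\ln r$, and
Theorem 1 is proved.

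\bigskip
{\bf 5. Classical and quantum Lyapunov exponents.}\bigskip

At fixed $t$ the quantum trajectory and its derivatives tend to the classical ones
as $\hbar\to0$ \cite{OM,Zw}. Letting $\hbar\to0$ first therefore gives $\lambda$,
as in \cite{KO}. Under the hypotheses of Theorem 1(b), letting $t\to\infty$ first
gives $\ln r$, almost everywhere and along any sequence $\hbar\to0$. The two
answers differ already for the autonomous Hamiltonian
\begin{equation}
\label{well}
H=\tfrac12\,(p^2-q^2)-e^{-q^2-p^2}\,.
\end{equation}
It belongs to (L), with $\ln r=1$. Near the origin
$H=-1+\frac12q^2+\frac32p^2+\dots$, so a neighbourhood of the origin is filled by
periodic orbits, and $\lambda=0$ there. Yet $\Lambda=1$ at almost every point of
this neighbourhood, for every $\hbar>0$.

For uniformly hyperbolic maps we can say exactly when the two answers agree. In
the class (P) the classical period map $\Phi$ is a volume-preserving analytic
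diffeomorphism of $\T$, homotopic to $M$.

\medskip\noindent
{\bf Corollary.} {\it Let $n=1$, let {\rm(P)} hold, and let $\Phi$ be Anosov. Then
for every $\hbar>0$ and almost every $x_0$,
$$
\Lambda(x_0;\hbar)=h_{\rm top}(\Phi)\ge\lambda(x_0)\,.
$$
Equality holds if and only if every periodic orbit of $\Phi$, of period $k$ say,
has unstable multiplier $\pm r^k$.}

\medskip
Indeed, by the Franks--Manning theorem \cite{Franks,Manning}, $M$ is hyperbolic
and $\Phi$ is topologically conjugate to it. So $h_{\rm top}(\Phi)=\ln r$, which
equals $\Lambda$ by Theorem 1. The rest is classical \cite{Bowen}. Area is ergodic,
and it is the unique equilibrium state of $-\ln J^u$, where $J^u$ is the unstable
Jacobian. The pressure of this potential is zero. Hence $\lambda$ is almost
everywhere equal to the entropy of area, which is at most $\ln r$. Equality means
that area is the measure of maximal entropy. This happens exactly when $\ln J^u$
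is cohomologous to the constant $\ln r$, which by Liv\v sic's theorem is the
stated condition.

The condition forces the conjugacy with $M$ to be smooth \cite{dlL}. Among these
Anosov maps, therefore, the quantum exponent has the classical limit $\lambda$
only for linear maps written in other smooth coordinates.

An explicit family is
\begin{equation}
\label{map}
\Phi(q,p)=M\begin{pmatrix}q\\p+K\sin q\end{pmatrix},\qquad
M=\begin{pmatrix}m-1&1\\m-2&1\end{pmatrix},
\end{equation}
with integer $m\ge2$ and $U(1)=\hat M\,e^{-iK\cos\hat q/\hbar}$. Its orbits satisfy
$q_{t+1}+q_{t-1}=mq_t+K\sin q_t$. For $m\ge3$, Theorem 1 gives
$$
\Lambda=\ln\frac{m+\sqrt{m^2-4}}2
$$
almost everywhere, for all $K$ and all $\hbar$.

If $0<|K|<m-2$, the map is Anosov. To see this, note that
$|\delta q_t|\ge|\delta q_{t-1}|$ implies
$|\delta q_{t+1}|\ge(m-1-|K|)\,|\delta q_t|$, and likewise backwards in time. The
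tangent map at the fixed point $0$ has trace $m+K\ne\pm m$, so the inequality in
the Corollary is strict.

For $m=2$ we have the standard map, and $r=1$. When $K>0$ its fixed point $0$ is
hyperbolic. According to the recent preprints \cite{OAI,Sl}, for large $K$ one has
$\lambda>0$ even on a set of positive area. By Theorem 1(a) the quantum gradient
grows at most polynomially at every point. The same holds for the pendulum. The
table collects these cases.

\bigskip
\noindent
\begin{tabular}{|l|l||c|c|}
\hline
system&initial point&$\hbar\to0$ first&$t\to\infty$ first\\
\hline\hline
the well (\ref{well})&a.e.\ near $0$&$\lambda=0$&$\Lambda=1$\\
\hline
(\ref{map}), $0<|K|<m-2$&a.e.&$0<\lambda<\ln r$&$\Lambda=\ln r$\\
\hline
(\ref{map}), $m=2$, $K>0$&$0$&$\lambda>0$&no exponential growth\\
\hline
$H=\frac12p^2+\cos q$&$0$&$\lambda=1$&no exponential growth\\
\hline
\end{tabular}

\bigskip
{\it Remark 1}. The function $B$ also exists classically, where it is Franks'
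correction to the coordinate $\ell x$. In the second line of the table the
classical $\partial_wB_t$ tends to zero almost everywhere, because
$\lambda<\ln r$, although $B$ is not constant. So the Lemma fails at $\hbar=0$.
The step that is lost is (\ref{du}), with its factor $1/\hbar$.\smallskip

{\it Remark 2}. For $\hbar\le1$ the constants in (\ref{dV}) can be chosen
independent of $\hbar$. Then (\ref{du}), (\ref{traj}) and (\ref{jordan}) give, for
every Hamiltonian (\ref{ham}),
$$
\|\nabla X(\cdot,t)\|\op\le C\,\hbar^{-1}(1+t)^{4n}\,r^t\,,
$$
with $C$ independent of $\hbar$. By Property 1 this bounds the commutators
$[U(t)^+\hat x_jU(t),\hat x_k]/\hbar$ in every state. In the class (P) the mean of
$\nabla X$ over $\T$ is $M^t$, so $\|\nabla X\|_2\ge r^t$. In mean square, the rate
$\ln r$ is thus reached as soon as $t\gg1+\ln(1/\hbar)$.

\bigskip
{\bf 6. Rational Planck constants and contracting directions.}\bigskip

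It remains to prove Theorem 2. Here $t$ is an integer and $\mu=\pm r$. Take real
eigenvectors $w_\pm$, with $Mw_\pm=\mu^{\pm1}w_\pm$, and the dual row vectors
$\ell_\pm$. In Section 4 we may choose $\ell=\ell_+$ and $w=w_-$. In this basis the
entries of $\nabla X$ are
$$
D_t^{ij}=\ell_i\,\partial_{w_j}X(\cdot,t)\,,\qquad i,j=\pm\,.
$$
By Property 1, the commutator with $\ell_\pm\hat x$ acts on symbols as a nonzero
multiple of $\partial_{w_\mp}$.

First we check that $B$ is not constant. If it were, then
$\ell_+X(x,1)=\mu\,\ell_+x+{\rm const}$. Write
$\ell_-X(x,1)=\mu^{-1}\ell_-x+b(x)$ with $b$ periodic. The evolution preserves the
scalar commutator $[\ell_+\hat x,\ell_-\hat x]$, so $[\ell_+\hat x,\hat b]=0$. Hence
$\partial_{w_-}b=0$ and $b$ is constant. This makes $X(\cdot,1)$ affine, contrary to
the hypothesis. By the Lemma, $G\ne0$ almost everywhere.

Next we estimate the four entries. We have $\sigma_s(w_-)\le C$,
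$\sigma_s(w_+)\le Cr^s$ and $|\ell_\pm M_tM_s^{-1}|\le Cr^{\pm(t-s)}$. Property 5
turns operator norm bounds into uniform ones. Put $\Gamma_t=r^{-t}D_t^{-+}$. Then
(\ref{traj}), (\ref{dF}) and (\ref{anF}) give, uniformly in $x$,
\begin{equation}
\label{entries}
\begin{aligned}
&|D_t^{++}|\le C(1+t)\,r^t\,,&\qquad&\mu^{-t}D_t^{+-}\to G\,,\\
&|\partial_{w_-}^k\Gamma_t|\le C^{k+1}k!\quad(k\ge0)\,,&&|D_t^{--}|\le C\,.
\end{aligned}
\end{equation}

The entry $D_t^{-+}$ is bounded from below by reversing time. The Hamiltonian
$-H(x,-t)$ belongs to (P), with matrix $M^{-1}$ and propagator $U(t)^+$ at integer
times. Its quantum trajectory $X'$ is not affine at $t=1$ either, since the inverse
of an affine canonical transformation is affine. For this system the roles of $+$
and $-$ are exchanged. So, by what we have just proved,
$\mu^{-t}\ell_-\partial_{w_+}X'(\cdot,t)$ converges in $L^2(\T)$ to a nonzero
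function $G'$. The identity
$$
U(t)\,\bigl[\ell_-\hat x,\;U(t)^+\ell_-\hat x\,U(t)\bigr]\,U(t)^+
=-\bigl[\ell_-\hat x,\;U(t)\,\ell_-\hat x\,U(t)^+\bigr]
$$
says that conjugation by $U(t)$ carries $D_t^{-+}$ to
$-\ell_-\partial_{w_+}X'(\cdot,t)$. This conjugation preserves $\|\cdot\|_2$, by
Property 4 and because $M$ preserves the measure on $\T$. Therefore
\begin{equation}
\label{gam}
\lim_{t\to\infty}\|\Gamma_t\|_2=\|G'\|_2>0\,.
\end{equation}

Let $Z'$ be the set of points where $\Gamma_t\to0$. By (\ref{entries}), the
functions $y\mapsto\Gamma_t(x+yw_-)$ are holomorphic and uniformly bounded in a
fixed strip. By Vitali's theorem, $Z'$ either contains the line $x+\R w_-$ or meets
it in a countable set. So $Z'$ is invariant, up to a null set, under the ergodic
flow along $w_-$. If it had full measure, dominated convergence would contradict
(\ref{gam}). Hence at almost every point
$$
G\ne0\qquad\mbox{and}\qquad\limsup_{t\to\infty}|\Gamma_t|>0\,.
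$$

Fix such a point, and let $v=v_+w_++v_-w_-\ne0$. If $v_+\ne0$, use
$\ell_-\partial_vX=v_+r^t\,\Gamma_t+O(1)$. If $v_+=0$, use
$\ell_+\partial_vX=v_-\mu^t(G+o(1))$. In both cases
$\limsup r^{-t}|\partial_vX|>0$. Finally
$$
\det\nabla X=D_t^{++}D_t^{--}-D_t^{+-}D_t^{-+}
=-\mu^tr^t\,\bigl(G\,\Gamma_t+o(1)\bigr)\,.
$$
Together with the upper bounds in (\ref{entries}), this proves Theorem 2.

\smallskip
Rationality was used only through Property 5, and (\ref{gam}) holds for every
$\hbar$. We have not proved the pointwise statement of Theorem 2 for irrational
$\hbar/2\pi$. Two other questions remain open: a pointwise lower bound when $r=1$,
and the lower bound in the class (P) when $r>1$ and some eigenvalue of $M$ is a
root of unity, which can happen only for $n\ge2$.

\begin{thebibliography}{99}

\bibitem{Mendes} R. Vilela Mendes, {\it Sensitive dependence in quantum systems:
some examples and results}, Phys. Lett. A 171 (1992) 253--258.

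\bibitem{MM} V.I. Man'ko and R. Vilela Mendes, {\it Lyapunov exponent in quantum
mechanics. A phase-space approach}, Physica D 145 (2000) 330--348.

\bibitem{KO} M.F. Kondratieva and T.A. Osborn, {\it On the notion of quantum
Lyapunov exponent}, arXiv:quant-ph/0505066 (2005).

\bibitem{OM} T.A. Osborn and F.H. Molzahn, {\it Moyal quantum mechanics: the
semiclassical Heisenberg dynamics}, Ann. Phys. (N.Y.) 241 (1995) 79--127.

\bibitem{MM2} V.I. Man'ko and R. Vilela Mendes, {\it Quantum sensitive
dependence}, arXiv:quant-ph/0205148 (2002).

\bibitem{JSGW} H.R. Jauslin, O. Sapin, S. Gu\'erin and W.F. Wreszinski, {\it Upper
quantum Lyapunov exponent and parametric oscillators}, J. Math. Phys. 45 (2004)
4377.

\bibitem{SJW} O. Sapin, H.R. Jauslin and S. Weigert, {\it Upper quantum Lyapunov
exponent and Anosov relations for quantum systems driven by a classical flow},
J. Stat. Phys. 127 (2007), arXiv:quant-ph/0510211.

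\bibitem{Kerr} T.A. Osborn and K.-P. Marzlin, {\it Moyal phase-space analysis of
nonlinear optical Kerr media}, arXiv:0905.3530 (2009).

\bibitem{HCUR} F. Haneder, G. Caspari, J.D. Urbina and K. Richter, {\it The
relation between classical and quantum Lyapunov exponent and the bound on chaos in
classically chaotic quantum systems}, arXiv:2512.19869 (2025).

\bibitem{CH} J. Cotler and F. Hern\'andez, {\it Quantum chaos and quantum optimal
transport}, arXiv:2608.27350 (2026).

\bibitem{CC} G. Casati and B. Chirikov, {\it Quantum chaos: unexpected
complexity}, Physica D 86 (1995) 220--237.

\bibitem{MR} A. Maspero and D. Robert, {\it On time dependent Schr\"odinger
equations: global well-posedness and growth of Sobolev norms}, arXiv:1610.03359
(2016).

\bibitem{KGP} I. Kukuljan, S. Grozdanov and T. Prosen, {\it Weak quantum chaos},
Phys. Rev. B 96 (2017) 060301.

\bibitem{Franks} J. Franks, {\it Anosov diffeomorphisms}, Proc. Sympos. Pure Math.
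14 (1970) 61--93.

\bibitem{Zw} M. Zworski, {\it Semiclassical Analysis}, Graduate Studies in
Mathematics 138, AMS, 2012.

\bibitem{ENST} G.G. Emch, H. Narnhofer, W. Thirring and G.L. Sewell, {\it Anosov
actions on noncommutative algebras}, J. Math. Phys. 35 (1994) 5582.

\bibitem{Manning} A. Manning, {\it There are no new Anosov diffeomorphisms on
tori}, Amer. J. Math. 96 (1974) 422--429.

\bibitem{Bowen} R. Bowen, {\it Equilibrium States and the Ergodic Theory of Anosov
Diffeomorphisms}, Lecture Notes in Mathematics 470, Springer, 1975.

\bibitem{dlL} R. de la Llave, {\it Smooth conjugacy and S-R-B measures for
uniformly and non-uniformly hyperbolic systems}, Commun. Math. Phys. 150 (1992)
289--320.

\bibitem{OAI} OpenAI, {\it Positive metric entropy for the standard map at large
parameters}, preprint, github.com/openai/math (2026).

\bibitem{Sl} S. Slijep\v cevi\'c, {\it Positivity of metric entropy of the standard
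map at large parameters}, arXiv:2611.09361 (2026).

\end{thebibliography}
\end{document}
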